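# A direct proof of the stability of bilayer hydrostatic flows with thickness diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adim, Bianchini and Duchêne proved that hydrostatic flows with thickness diffusivity $\kappa$ that start close to a bilayer flow stay close to it for a time independent of $\kappa$. Closeness is measured in $L^1$ in the vertical variable, so continuous stratifications are allowed. Their proof passes through an auxiliary "refined approximate solution". We give a short proof that needs no auxiliary solution: we use the logarithm of the thickness as an unknown and run a continuity argument on the size of the pressure force. The resulting estimate also loses no derivative on the initial deviation.

## 1. The theorem

Write $I=(-1,0)$ and $\langle g\rangle=\int_I g\,dr$. Let $\Lambda=(1-\partial_x^2)^{1/2}$, and let $\|g\|_\sigma=\|\Lambda^\sigma g\|_{L^2}$ and $(\cdot,\cdot)_\sigma$ be the norm and scalar product of $H^\sigma(\mathbb R)$.

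### 1.1. The equations

In isopycnal coordinates $(x,r)\in\mathbb R\times I$, the hydrostatic Euler equations with Gent–McWilliams diffusivity [8] are

$$
\begin{aligned}
&h_t+\big((1+h)(\bar u+u)\big)_x=\kappa h_{xx},\\
&u_t+\Big(\bar u+u-\kappa\frac{h_x}{1+h}\Big)u_x+\int_I k(r,r')\,h_x(r')\,dr'=0 .
\end{aligned}\tag{1}
$$

The shear $\bar u(r)$ and the density $\rho(r)$ are given. The kernel is $k(r,r')=1$ for $r'<r$ and $k(r,r')=\rho(r')/\rho(r)$ for $r'>r$.

Label the upper layer $\ell=1$ and the lower layer $\ell=2$. Let $\rho_1,\rho_2>0$ be their densities, and put $\gamma=\rho_1/\rho_2$. The bilayer system is

$$
\begin{aligned}
&\partial_tH_\ell+\partial_x\big((\bar H_\ell+H_\ell)(\bar U_\ell+U_\ell)\big)=\kappa\partial_x^2H_\ell,\\
&\partial_tU_\ell+\Big(\bar U_\ell+U_\ell-\kappa\frac{\partial_xH_\ell}{\bar H_\ell+H_\ell}\Big)\partial_xU_\ell+(G\,\partial_xH)_\ell=0,
\end{aligned}
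\qquad G=\begin{pmatrix}1&1\\ \gamma&1\end{pmatrix},\tag{2}
$$

with constants normalized by $\bar H_1+\bar H_2=1$ and $\bar U_1+\bar U_2=0$.

Set $I_1=(-\bar H_1,0)$ and $I_2=(-1,-\bar H_1)$, and define step functions by

$$(\rho_{\rm bl},\bar u_{\rm bl},h_{\rm bl},u_{\rm bl})=(\rho_\ell,\bar U_\ell,H_\ell/\bar H_\ell,U_\ell)\quad\text{on }I_\ell .$$

The kernel $k_{\rm bl}$ of $\rho_{\rm bl}$ equals $G_{\ell j}$ on $I_\ell\times I_j$. Thus (2) is exactly (1) for step functions.

At a state with depths $\eta=\bar H+H$ and velocities $W=\bar U+U$, the characteristic polynomial of (2) with $\kappa=0$ is

$$P(\lambda)=\big((W_1-\lambda)^2-\eta_1\big)\big((W_2-\lambda)^2-\eta_2\big)-\gamma\eta_1\eta_2 .$$

Let $\mathrm{Fr}_-=\mathrm{Fr}_-(\eta_1/\eta_2,\gamma)$ be the largest number such that $P$ has four distinct real roots whenever $|W_2-W_1|<\sqrt{\eta_2}\,\mathrm{Fr}_-$. The hyperbolicity condition of [2] is

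$$
\frac\varsigma2\le\gamma\le1-\frac\varsigma2,\qquad \varsigma\le\frac{\eta_1}{\eta_2}\le\frac1\varsigma,\qquad \eta_1+\eta_2\ge\varsigma,\qquad |W_2-W_1|\le\sqrt{\eta_2}\,(\mathrm{Fr}_--\varsigma).\tag{3}
$$

### 1.2. Statement

**Theorem.** *Let $s>3/2$, $M\ge1$ and $\varsigma\in(0,1)$. There are $C,T>0$, depending only on $s,M,\varsigma$, with the following property. Let $\kappa\in(0,1]$ and $m\ge s+1$, and assume (A)–(C).*

**(A)** *The bilayer data $(H^0,U^0)\in H^{s+3}(\mathbb R)^4$ satisfy $\|(H^0,U^0,\kappa\partial_xH^0)\|_{s+1}\le M$, and $(\bar H+H^0(x),\bar U+U^0(x))$ satisfies (3) for all $x$.*

**(B)** *We have $\rho,\bar u\in L^\infty(I)$ and $(h^0,u^0)\in L^\infty(I;H^m)$. For almost every $r$,*

$$|\rho(r)|\le M,\qquad |\rho(r)|^{-1}\le M,\qquad \|(h^0,u^0)(r)\|_s\le M,\qquad 1+h^0(\cdot,r)\ge\varsigma .$$

**(C)** *The initial deviation*

$$\delta(r)=\|(h^0-h^0_{\rm bl},u^0-u^0_{\rm bl})(r)\|_s+|\rho-\rho_{\rm bl}|(r)+|\bar u-\bar u_{\rm bl}|(r)$$

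*satisfies $\langle\delta\rangle\le e^{-C/\kappa}$.*

*Then, with these initial data:*

1. *System (2) has a solution $(H,U)\in C([0,T];H^{s+3})$.*
2. *System (1) has a solution $(h,u)\in L^\infty(I;C([0,T];H^m))$. It also belongs to $C([0,T];L^\infty(I;H^{m'}))$ for every $m'<m$.*
3. *For almost every $r$ and every $t\in[0,T]$,*

$$\|(h-h_{\rm bl},u-u_{\rm bl})(t,r)\|_s\le Ce^{Ct/\kappa}\big(\delta(r)+\langle\delta\rangle\big).\tag{4}$$

The case $m=s+2$ gives the main theorem of Adim, Bianchini and Duchêne [2, Theorem 4.1]. Our quantitative hypotheses are weaker. In particular, (C) and (4) use the $L^1_rH^s_x$ norm of the initial deviation where [2] uses $L^1_rH^{s+1}_x$.

We have made two necessary corrections to the statement in [2].

* The bound $1+h^0\ge\varsigma$ is omitted there. It is assumed in [2, Propositions 3.2 and 3.6], which the proof applies to these data. The other hypotheses allow $1+h^0$ to vanish, and then (1) has no meaning.
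* The solution space is written there as $C([0,T];L^\infty(I;H^{s+2}))$. At the top regularity, continuity in time holds for almost every $r$, as in assertion 2, but it need not be uniform in $r$. The appendix gives a counterexample. Any extra Sobolev regularity of the data restores uniformity, by assertion 2.

### 1.3. Previous work and what is new

Bianchini and Duchêne [5] proved well-posedness of (1) for stratifications that are regular in $r$. Adim [1] approximated such flows by flows with many layers. The sharp stratification limit was justified for travelling waves by James [10], and for the linearized non-hydrostatic equations without shear by Fradin [7]. The only proof of the theorem above that I know of is the one in [2].

The difficulty is that the deviation is small only in $L^1_r$, whereas nonlinear estimates need bounds in $L^\infty_r$. In [2] this is handled by solving a third nonlinear system, which defines a refined approximate solution. That solution is bounded, shown to be consistent, and compared separately with the bilayer flow and with the true flow. Each comparison is iterated over time steps of length $O(\kappa)$ [2, Propositions 3.3 and 3.5–3.8].

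The present proof is simpler in three ways.

* **There is no approximate solution.** Different values of $r$ interact only through the pressure force, and its $L^\infty_r$ norm is controlled by an $L^1_r$ norm of the solution. So $L^1_r$ closeness is enough to close a continuity argument on the force. This takes one comparison and no time stepping (Proposition 2).
* **The unknown is $\log(1+h)$.** The effective velocity becomes a linear function of the unknowns. This removes the denominators and the need to propagate a non-cavitation condition. It also removes the remainder in the relation between the two velocities in [2, Lemma 2.6].
* **Hyperbolicity enters through a convexity argument** (Lemma 3). We need neither the classification of the roots of $P$ nor their smooth dependence on parameters.

Several ingredients are borrowed. The effective velocity comes from the work of Bresch and Desjardins; see [6], and [9] for its logarithmic form. The symmetrizer in Section 4, and the idea of adding the energies of two velocities, come from [2]. So does the weight $\kappa$ in Step 1 of Section 3. Lemma 3 is based on Ovsjannikov's picture of a line meeting an oval [12, 4]. No result of these papers is used. We use only the standard facts in Section 2.2.

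## 2. Preliminaries

### 2.1. Logarithmic variables

Put

$$a=\log(1+h),\qquad w=(a,u),\qquad v=u-\kappa a_x,\qquad b=\bar u+v .$$

Then (1) becomes

$$
a_t+ba_x+v_x=0,\qquad u_t+bu_x=F,\qquad F(r)=-\int_Ik(r,r')\,\partial_xe^{a(r')}\,dr' .\tag{5}
$$

The diffusion is contained in $v_x=u_x-\kappa a_{xx}$. In Sections 2 and 3, $k$ may be any bounded measurable kernel.

### 2.2. Standard facts

Fix $s>3/2$, so that $H^s\subset W^{1,\infty}$.

**Products and composition** [3, §2.8]. For $\sigma>0$ and $\Phi$ smooth with $\Phi(0)=0$,

$$\|fg\|_\sigma\le C\big(\|f\|_{L^\infty}\|g\|_\sigma+\|f\|_\sigma\|g\|_{L^\infty}\big),\qquad \|\Phi(g)\|_\sigma\le C(\Phi,\|g\|_{L^\infty})\|g\|_\sigma .\tag{6}$$

Since $e^a-e^{a_*}=e^{a_*}(e^{a-a_*}-1)$, it follows for $\sigma\ge s$ that

$$C^{-1}\|a-a_*\|_\sigma\le\|e^a-e^{a_*}\|_\sigma\le C\|a-a_*\|_\sigma,\qquad C=C(\sigma,\|a_*\|_\sigma,\|a\|_{L^\infty}).\tag{7}$$

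Only the $L^\infty$ norm of $a$ enters this constant.

**Commutators** [11]. For $\sigma\ge s$,

$$\|[\Lambda^\sigma,f]g_x\|_0\le C\big(\|f\|_s\|g\|_\sigma+\|f\|_\sigma\|g\|_s\big).\tag{8}$$

If $b=\bar u+v$ with $\bar u$ independent of $x$, then (8) and an integration by parts give

$$|(bg_x,g)_s|\le C\|v\|_s\|g\|_s^2\qquad(g\in H^{s+1}).\tag{9}$$

**Linear equations** [3, Chapter 3]. We work on $[0,\tau]$ with $\tau\le1$. The solution of the heat equation $g_t+\bar ug_x-\kappa g_{xx}=f$ satisfies

$$\|g\|_{C_tH^\sigma}+\|g\|_{L^2_tH^{\sigma+1}}\le C_\kappa\big(\|g(0)\|_\sigma+\|f\|_{L^1_tH^\sigma+L^2_tH^{\sigma-1}}\big).\tag{10}$$

If $m\ge s$, $v,f\in L^2_tH^m$ and $g(0)\in H^m$, the transport equation $g_t+(\bar u+v)g_x=f$ has a unique solution in $C_tH^m$. For $s\le\sigma\le m$ it satisfies

$$\|g(t)\|_\sigma\le\|g(0)\|_\sigma+C\int_0^t\big(\|f\|_\sigma+\|v\|_s\|g\|_\sigma+\|v\|_\sigma\|g\|_s\big).\tag{11}$$

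For $\sigma=0$, (11) holds without the last term.

### 2.3. Local existence for fixed $\kappa$

The following routine lemma covers both (1) and (2). On $[0,\tau]$, set

$$|w|_\sigma=\operatorname*{ess\,sup}_{r\in I}\Big(\sup_{t\le\tau}\|w(t,r)\|_\sigma+\|a(\cdot,r)\|_{L^2_tH^{\sigma+1}}\Big).$$

A solution is *of class $m$* if $|w|_m<\infty$ and $w(\cdot,r)\in C([0,\tau];H^m)$ for almost every $r$.

**Lemma 1.** *Let $m\ge s$ and $w^0\in L^\infty(I;H^m)$. Then (5) has a unique maximal solution, of class $m$ on every $[0,\tau]\subset[0,T_{\max})$. If $T_{\max}<\infty$, then $\|w(t)\|_{L^\infty(I;H^s)}$ is unbounded on $[0,T_{\max})$. If $k=k_{\rm bl}$ and $\bar u,w^0$ are constant in $r$ on each $I_\ell$, then so is $w$.*

*Proof.* Given $\tilde w$, with associated $\tilde v$ and $\tilde F$, let $w=\mathcal T\tilde w$ solve, for each $r$,

$$a_t+\bar ua_x-\kappa a_{xx}=-\tilde u_x-\tilde v\tilde a_x,\qquad u_t+(\bar u+\tilde v)u_x=\tilde F,\qquad w(0)=w^0 .$$

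Duhamel's formula and the method of characteristics show that $w$ is measurable in $r$.

For $\sigma\in\{s,m\}$ let $R_\sigma=2(C_\kappa+1)(1+\|w^0\|_{L^\infty(I;H^\sigma)})$. Let $\mathcal B$ be the set of measurable $\tilde w$ with $|\tilde w|_s\le R_s$ and $|\tilde w|_m\le R_m$. By Fatou's lemma, $\mathcal B$ is complete for $|\cdot|_0$.

Below, $L$ depends on $\kappa,s,m,\|k\|_{L^\infty}$ and $R_s$, but not on $R_m$. For $\tilde w\in\mathcal B$ and $\sigma\in\{s,m\}$, (6) gives

$$\|\tilde u_x+\tilde v\tilde a_x\|_{L^2_tH^{\sigma-1}}+\|(\tilde v,\tilde F)\|_{L^1_tH^\sigma}\le L\sqrt\tau\,R_\sigma .$$

By (10), (11) and Gronwall's lemma, $|w|_\sigma$ is finite, and

$$|w|_\sigma\le \tfrac12R_\sigma+L\sqrt\tau\,\big(|w|_\sigma+(1+|w|_s)R_\sigma\big).$$

Take first $\sigma=s$ and then $\sigma=m$. This shows that $\mathcal T\mathcal B\subset\mathcal B$ for a small $\tau$ independent of $R_m$.

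For two inputs $\tilde w^1,\tilde w^2$, write $[g]=g^1-g^2$. The difference $[w]$ of the outputs solves the same linear equations, with velocity $\bar u+\tilde v^2$ in the second, zero data, and sources

$$-[\tilde u]_x-[\tilde v]\tilde a^1_x-\tilde v^2[\tilde a]_x\qquad\text{and}\qquad[\tilde F]-[\tilde v]u^1_x .$$

The term $[\tilde u]_x$ is bounded in $L^2_tH^{-1}$, and all the others in $L^1_tL^2$, by $L\sqrt\tau\,|[\tilde w]|_0$. Hence $\mathcal T$ is a contraction for $|\cdot|_0$ when $L\sqrt\tau$ is small.

The fixed point is of class $m$ by the linear theory, and the difference estimate gives uniqueness. The continuation criterion holds because $\tau$ does not depend on $R_m$. The last assertion holds because $\mathcal T$ preserves step functions. ∎

## 3. Stability of an arbitrary solution

**Proposition 2.** *Let $s>3/2$ and $M\ge1$. There are $T_0,C>0$, depending only on $s$ and $M$, with the following property.*

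*Let $\kappa\in(0,1]$, $m\ge s+1$ and $T\le T_0$. Let $w_*$ be a solution of (5) of class $s+1$ on $[0,T]$, with coefficients $(k_*,\bar u_*)$. Let $w$ be the maximal solution with coefficients $(k,\bar u)$ and data $w^0\in L^\infty(I;H^m)$. Suppose that $|k|$, $|k_*|$, $\|w_*(t,r)\|_{s+1}$ and $\|w^0(r)\|_s$ are at most $M$, and put*

$$d(r)=\|w^0(r)-w_*(0,r)\|_s+|\bar u-\bar u_*|(r)+\int_I|k-k_*|(r,r')\,dr' .$$

*If $\langle d\rangle\le e^{-C/\kappa}$, then $T_{\max}>T$, and for almost every $r$ and all $t\le T$,*

$$\|a(t,r)\|_{L^\infty}\le C,\qquad \|(w-w_*)(t,r)\|_s\le Ce^{Ct/\kappa}\big(d(r)+\langle d\rangle\big).\tag{12}$$

*Proof.* All constants $C$ depend only on $s$ and $M$. Both solutions lie in $C_tH^{s+1}\cap H^1_tH^s$ for almost every $r$, which justifies the energy identities below.

The force is controlled, uniformly in $r$, by a single function of time:

$$\|F(t,r)\|_s\le Mf(t),\qquad f(t):=\big\langle\|\partial_xe^{a(t)}\|_s\big\rangle .$$

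Let $\tau\le T$ with $\tau<T_{\max}$, and assume that

$$\|f\|_{L^2(0,\tau)}\le1.\tag{13}$$

We prove (12) on $[0,\tau]$ and improve the bound in (13) to $1/2$.

**Step 1: a bounded force controls each isopycnal, uniformly in $\kappa$.** Fix $r$ and let $J=\kappa\|a\|_s^2+\|u\|_s^2$. Since $\kappa a_x=u-v$,

$$-\kappa(v_x,a)_s=(v,u)_s-\|v\|_s^2 .$$

Hence (5) and (9) give

$$\tfrac12J'+\|v\|_s^2\le C\|v\|_sJ+(v,u)_s+(F,u)_s .$$

By Young's inequality, $J'+\|v\|_s^2\le C(1+J)^2+M^2f^2$. Using (13) and $J(0)\le M^2$, we obtain

$$J(t)+\int_0^t\|v\|_s^2\le2M^2+C\int_0^t(1+J)^2 .$$

Choose $T_0\le1$ with $CT_0(2M^2+2)^2<1$. By continuity, the left side stays below $2M^2+1$. Integrating $a_t+ba_x=-v_x$ along characteristics, we conclude that

$$\int_0^\tau\|v\|_s\,dt\le C,\qquad \sup_{t\le\tau}\|a\|_{L^\infty}\le C.\tag{14}$$

**Step 2: the bounds (14) suffice to compare the solutions.** Put

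$$z=(\alpha,\omega)=w-w_*,\qquad y=\|z\|_s,\qquad q=\|\alpha\|_{s+1}.$$

Subtracting the equations gives

$$z_t+bz_x+(\omega_x-\kappa\alpha_{xx},\,0)=-(b-b_*)\,\partial_xw_*+(0,\,F-F_*),\tag{15}$$

where

$$b-b_*=\bar u-\bar u_*+\omega-\kappa\alpha_x,\qquad F-F_*=-\int_Ik\,\partial_x(e^a-e^{a_*})\,dr'-\int_I(k-k_*)\,\partial_xe^{a_*}\,dr' .$$

By (6), (7) and (14), the right side of (15) has $H^s$ norm at most $C(d+y+q+\langle q\rangle)$.

Take the $H^s$ scalar product of (15) with $z$. Using (9), $|(\omega_x,\alpha)_s|\le yq$ and $\|\alpha_x\|_s^2\ge q^2-y^2$, we get

$$(y^2)'+2\kappa q^2\le C(1+\|v\|_s)y^2+Cy\,(q+\langle q\rangle)+d^2 .$$

For any $\varepsilon\in(0,1]$, Young's inequality then gives

$$(y^2)'+\kappa q^2\le(2\mu+C\|v\|_s)y^2+d^2+\varepsilon^2\kappa\langle q\rangle^2,\qquad \mu=\frac{C}{\varepsilon^2\kappa}.\tag{16}$$

Define

$$N(r)=\sup_{t\le\tau}e^{-\mu t}y(t,r)+\sqrt\kappa\,\|e^{-\mu t}q(\cdot,r)\|_{L^2(0,\tau)} .$$

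This function is essentially bounded because $\tau<T_{\max}$. Multiply (16) by $\exp(-2\mu t-C\int_0^t\|v\|_s)$, which is comparable to $e^{-2\mu t}$ by (14), and integrate in time. Since $y(0)\le d$ and $\tau\le1$,

$$N\le C_1\Big(d+\varepsilon\sqrt\kappa\,\|e^{-\mu t}\langle q\rangle\|_{L^2(0,\tau)}\Big)\le C_1\big(d+\varepsilon\langle N\rangle\big).$$

The second inequality is Minkowski's, and $C_1\ge1$ does not depend on $\varepsilon$.

Fix $\varepsilon=1/(2C_1)$. Integration in $r$ gives $\langle N\rangle\le2C_1\langle d\rangle$, and therefore

$$N(r)\le C_1\big(d(r)+\langle d\rangle\big).$$

Together with (14), this proves (12) on $[0,\tau]$.

**Step 3: closeness in $L^1_r$ bounds the force.** By (7), $f\le C(1+\langle q\rangle)$. Hence

$$\|f\|_{L^2(0,\tau)}\le C\sqrt{T_0}+C\kappa^{-1/2}e^{\mu}\langle d\rangle .$$

Decrease $T_0$ so that the first term is at most $1/4$. Since $\mu$ is a constant times $1/\kappa$, the second term is at most $1/4$ when $\langle d\rangle\le e^{-C'/\kappa}$ with $C'=C'(s,M)$ large.

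Thus the continuous function $\tau\mapsto\|f\|_{L^2(0,\tau)}$ starts at $0$ and takes no value in $(1/2,1]$. So (13), and with it (12), holds for every $\tau\le T$ with $\tau<T_{\max}$. Since $d$ is bounded, (12) bounds $w$ in $L^\infty(I;H^s)$. Lemma 1 now gives $T_{\max}>T$. ∎

## 4. The bilayer flow exists for a time independent of $\kappa$

Let

$$\Gamma=\begin{pmatrix}\gamma&0\\0&1\end{pmatrix},\qquad K=\Gamma G=\begin{pmatrix}\gamma&\gamma\\ \gamma&1\end{pmatrix},\qquad B(\eta,c)=K-\Gamma\begin{pmatrix}c_1^2/\eta_1&0\\0&c_2^2/\eta_2\end{pmatrix}.$$

Inequalities between symmetric matrices are meant in the sense of quadratic forms. Under (3) we have $K\ge\det K/\operatorname{tr}K\ge\varsigma/8$. For $\lambda\in\mathbb R$, write $W-\lambda=(W_1-\lambda,W_2-\lambda)$. Then

$$\det B(\eta,W-\lambda)=\frac{\gamma}{\eta_1\eta_2}P(\lambda).$$

**Lemma 3.** *If $(\eta,W)$ satisfies (3), there is $\lambda\in\mathbb R$ such that $|W_\ell-\lambda|\le\sqrt{\eta_\ell}$ for $\ell=1,2$, and $B(\eta,W-\lambda)\ge\beta:=\varsigma^{5/2}/16$.*

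*Proof.* The set

$$\Omega=\{c:B(\eta,c)\ge0\}=\{c:\ c_1^2<\eta_1,\ c_2^2<\eta_2,\ \det B(\eta,c)\ge0\}$$

is a compact neighbourhood of $0$. Let $c^*$ maximize $c_2-c_1$ on $\Omega$, and call the maximum $\Delta$. Then $0<\Delta\le\sqrt{\eta_1}+\sqrt{\eta_2}\le2\sqrt{\eta_2/\varsigma}$.

The polynomial $\lambda\mapsto\det B(\eta,c^*-\lambda)$ is nonnegative at $0$. It is nonpositive near $0$, since otherwise some $c^*-\lambda$ would be an interior maximizer of $c_2-c_1$. So it has a multiple root at $0$. By the definition of $\mathrm{Fr}_-$, this forces $\sqrt{\eta_2}\,\mathrm{Fr}_-\le\Delta$.

By (3), therefore, $W_2-W_1=\theta\Delta$ with $|\theta|\le1-\varsigma^{3/2}/2$. Choose $\lambda$ with $W-\lambda=\theta c^*$. Then

$$B(\eta,\theta c^*)=(1-\theta^2)K+\theta^2B(\eta,c^*)\ge(1-\theta^2)K\ge\beta .\qquad∎$$

**Proposition 4.** *There are $T_1,R>0$, depending only on $s,M,\varsigma$, with the following property. Under (A), for every $\kappa\in(0,1]$, the step-function solution of (5) is of class $s+3$ on $[0,T_1]$ and satisfies $\|w(t,r)\|_{s+1}\le R$ there.*

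*Proof.* Put $n=s+1$. The unknowns $a,u,v$ now have two components, one for each layer. We have $\eta_\ell=\bar H_\ell e^{a_\ell}$ and $W=\bar U+u$. A vector used as a coefficient stands for the corresponding diagonal matrix. For example, $F=-G\eta a_x$.

Condition (3) gives $\eta^0_\ell\ge\varsigma^2/2$. Letting $|x|\to\infty$ gives $\bar H_\ell\ge\varsigma^2/2$ as well. Lemma 3 bounds $W^0_2-W_1^0$, and hence $\bar U$. By (A) and (6), the quantity

$$Q(t)=\|(a,u,v)(t)\|_n$$

satisfies $Q(0)\le Q_0=Q_0(s,M,\varsigma)$.

Lemma 1 provides a maximal solution of class $s+3=n+2$. Thus $a,u,v\in L^2_tH^{n+2}\cap H^1_tH^n$ locally in time, which justifies the computations below.

**Step 1: the energy.** The initial state $(\eta^0,W^0)$ is bounded and Lipschitz in $x$. By uniform continuity of $B$, there is $\varepsilon\in(0,\varsigma^2/8]$ with the following property. If $\lambda$ is given by Lemma 3 for the initial state at some point, then $B(\eta,W-\lambda)\ge\beta/2$ for all $(\eta,W)$ within $2\varepsilon$ of that state.

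Take a uniform grid on $\mathbb R$ so fine that the initial state varies by at most $\varepsilon$ on each cell. Choose $\lambda$ at the nodes by Lemma 3, and interpolate linearly. Since $B(\eta,W-\lambda)$ is concave in $\lambda$, we obtain a function $\lambda\in W^{1,\infty}(\mathbb R)$ such that $B(\eta,W-\lambda(x))\ge\beta/2$ whenever

$$|(\eta,W)-(\eta^0,W^0)(x)|\le\varepsilon.\tag{17}$$

Both $\varepsilon$ and the bound on $\|\lambda\|_{W^{1,\infty}}$ depend only on $s,M,\varsigma$.

Set $c=W-\lambda$ and $(\alpha,\omega,\zeta)=\Lambda^n(a,u,v)$, and define

$$X=\begin{pmatrix}\alpha\\ \omega\end{pmatrix},\qquad Y=\begin{pmatrix}\alpha\\ \zeta\end{pmatrix},\qquad S=\begin{pmatrix}\eta K\eta&\Gamma\eta c\\ \Gamma\eta c&\Gamma\eta\end{pmatrix},\qquad E=\int_{\mathbb R}(SX\cdot X+SY\cdot Y)\,dx .$$

Because $v=u-\kappa a_x$ is linear, we have exactly

$$\kappa\alpha_x=\omega-\zeta.\tag{18}$$

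Completing the square gives

$$SX\cdot X=B(\eta,c)\,\eta\alpha\cdot\eta\alpha+\Gamma\eta\,(\omega+c\alpha)\cdot(\omega+c\alpha).$$

So, as long as (17) holds, there is $C_0=C_0(s,M,\varsigma)\ge1$ such that

$$S\ge C_0^{-1},\qquad C_0^{-1}Q^2\le E\le C_0Q^2 .$$

Fix $R$ by $R^2=C_0^2Q_0^2+2$.

**Step 2: its derivative.** Work on a time interval starting at $0$ on which $Q\le R$ and (17) hold. Constants in $O(\cdot)$ depend only on $s,M,\varsigma$ and $R$.

By (5), $a_t$ and $u_t$ are $O(1)$ in $L^\infty$. Hence so are $\eta_t$, $W_t$ and $S_t$. Also $S$ is $O(1)$ in $W^{1,\infty}$. By (18), $\kappa\alpha_x$ is $O(1)$ in $L^2$.

Differentiating the first equation of (5) and combining it with the second gives

$$v_t+bv_x=F+\kappa v_{xx}+(u-v)v_x .$$

Apply $\Lambda^n$ to this equation and to (5). All commutators are $O(1)$ in $L^2$ by (8), and $(u-v)\zeta_x=\kappa a_x\zeta_x$. With remainders measured in $L^2$, we find

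$$
\begin{aligned}
X_t+AX_x&=\kappa(\alpha_{xx},0)+O(1),\\
Y_t+AY_x&=\kappa(0,\zeta_{xx})+O(1+\kappa\|Y_x\|_0),
\end{aligned}
\qquad A=\begin{pmatrix}b&\mathrm{Id}\\ G\eta&b\end{pmatrix}.
$$

Since $b=c+\lambda-\kappa a_x$,

$$SA=\begin{pmatrix}\eta(Kc+cK+\lambda K)\eta&\eta K\eta+\Gamma\eta cb\\ \eta K\eta+\Gamma\eta cb&\Gamma\eta(b+c)\end{pmatrix}-\begin{pmatrix}\kappa\,\eta K\eta\,a_x&0\\0&0\end{pmatrix}.$$

The first matrix is symmetric and $O(1)$ in $W^{1,\infty}$. The second, applied to $X_x$ or $Y_x$, gives a bounded matrix times $\kappa\alpha_x$. After an integration by parts, $\int SAX_x\cdot X$ and $\int SAY_x\cdot Y$ are therefore $O(1)$.

For the diffusion terms, use $X=Y+(0,\kappa\alpha_x)$ and integrate by parts:

$$
\begin{aligned}
\kappa\int SX\cdot(\alpha_{xx},0)+\kappa\int SY\cdot(0,\zeta_{xx})
&=\kappa\int SY\cdot Y_{xx}+\kappa^2\int\Gamma\eta c\,\alpha_x\cdot\alpha_{xx}\\
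&=-\kappa\int SY_x\cdot Y_x-\kappa\int S_xY\cdot Y_x-\frac12\int(\Gamma\eta c)_x\,(\kappa\alpha_x)\cdot(\kappa\alpha_x).
\end{aligned}
$$

The last integral is $O(1)$. Altogether, since $\kappa\le1$,

$$\tfrac12E'\le-C_0^{-1}\kappa\|Y_x\|_0^2+O(1+\kappa\|Y_x\|_0)\le O(1).$$

**Step 3: conclusion.** As long as $Q\le R$ and (17) hold, we have shown that

$$Q(t)^2\le C_0^2Q_0^2+Ct,\qquad \|(\eta,W)(t)-(\eta^0,W^0)\|_{L^\infty}\le Ct,$$

with $C=C(s,M,\varsigma)$. Choose $T_1$ with $CT_1\le\varepsilon/2$. For $t\le T_1$ these inequalities strictly improve both assumptions. By continuity, they hold on all of $[0,T_1]\cap[0,T_{\max})$. Lemma 1 then gives $T_{\max}>T_1$. ∎

## 5. Proof of the theorem

Let $w_*$ be the solution given by Proposition 4, with $k_*=k_{\rm bl}$ and $\bar u_*=\bar u_{\rm bl}$. Returning to the variables $(H,U)$ proves assertion 1.

Let $w^0=(\log(1+h^0),u^0)$. By (B) and (6), $w^0\in L^\infty(I;H^m)$ and $\|w^0(r)\|_s\le C(s,M,\varsigma)$. Also $|k|\le M^2$ and $0<k_*\le1$.

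The two kernels agree for $r'<r$. For $r'>r$,

$$(k-k_*)(r,r')=\frac{(\rho-\rho_{\rm bl})(r')-k_*(r,r')\,(\rho-\rho_{\rm bl})(r)}{\rho(r)} .$$

Together with (7), this gives $d(r)\le C(\delta(r)+\langle\delta\rangle)$.

Hence, if the constant in (C) is large enough, Proposition 2 applies with $T=\min(T_0,T_1)$ and with $M$ replaced by a constant depending only on $s,M,\varsigma$. It gives a solution $w$ of class $m$ on $[0,T]$.

Set $h=e^a-1$. Then $(h,u)\in L^\infty(I;C([0,T];H^m))$ solves (1), and (12) and (7) give (4).

Finally, (1) bounds $\partial_t(h,u)$ in $L^\infty(I;L^2_tH^{m-1})$. So $(h,u)$ is $\tfrac12$-Hölder in time with values in $L^\infty(I;H^{m-1})$. By interpolation it is continuous with values in $L^\infty(I;H^{m'})$ for every $m'<m$. ∎

## Appendix. Time continuity at the top regularity is not uniform in $r$

This example is not used in the proof. It shows that assertion 2 fails for $m'=m$.

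Take a bilayer flow at rest, with $\rho=\rho_{\rm bl}$, $\bar u=0$ and $u^0=0$. For $j\ge1$, choose a real function $\varphi_j$ with $\|\varphi_j\|_m=1$ and Fourier support in $\{|\xi|\ge j\}$. Put

$$h^0(\cdot,r)=\epsilon\varphi_j\qquad\text{for }-\tfrac1j<r<-\tfrac1{j+1}.$$

For small $\epsilon>0$, all hypotheses of the theorem hold. When $m=s+2$, so do those of [2, Theorem 4.1].

For any solution bounded in $L^\infty(I;H^m)$, Duhamel's formula for $h_t-\kappa h_{xx}=-((1+h)u)_x$ gives

$$\|h(t)-e^{\kappa t\partial_x^2}h^0\|_{L^\infty(I;H^m)}=O(\sqrt t)\qquad(t\to0).$$

On the other hand, for every $t>0$,

$$\|e^{\kappa t\partial_x^2}h^0-h^0\|_{L^\infty(I;H^m)}\ge\epsilon\sup_j\big(1-e^{-\kappa tj^2}\big)=\epsilon .$$

So no solution with these data belongs to $C([0,T];L^\infty(I;H^m))$.
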